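\documentclass[pra,10pt]{revtex4}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\def\ra{\rangle}
\def\la{\langle}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}

\title{Deterministic Schr{\"o}dinger cat gate with cubic phase resource state and its fidelity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A logical gate built from a cubic phase state, the $C_Z$ operation and homodyne detection splits an input state into two copies displaced by $\pm p$. For a prescribed $p$ and infidelity $\eps$, we prove that it succeeds with probability at most $O(\sqrt{\eps}/p)$. We then remove this limitation by applying the $C_Z$ operation in increments chosen from weak measurements of the ancilla. The new gate accepts a finitely squeezed resource state with any chosen probability below one, and it rejects a resource state only before the input is touched. It is therefore deterministic for an arbitrary unknown input. With the relative phase of the copies heralded, its mean infidelity is $O[(p^4+p^2\ln\kappa)/\kappa^2]$, where $\kappa$ is the squeezing-invariant cubicity. For the vacuum input the logarithmic term is absent. Conversely, every adaptive Gaussian scheme that converts one cubic phase state into a cat state with a fixed probability has infidelity at least of order $p^4/\kappa^2$. The asymptotic constants in both bounds are explicit, and their ratio tends to one for small acceptance probability.
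\end{abstract}

\maketitle

\section{Introduction}

Gaussian operations and homodyne detection are the standard tools of continuous-variable (CV) quantum information processing. They become universal when supplemented by a non-Gaussian element~\cite{Lloyd99}, and the cubic phase state~\cite{GKP} is a basic example of such an element.

Sokolov~\cite{Sokolov20} observed that this state, entangled with a target oscillator by the $C_Z$ operation and then measured, turns the target state into a Schr{\"o}dinger cat superposition of two copies. Masalaeva and Sokolov~\cite{MS} used the stationary phase approximation and numerical fidelities to find the outcomes for which the copies are almost undistorted. Later work treated finite squeezing~\cite{Baeva22}, a beam splitter coupling~\cite{Baeva25}, Fock resource states~\cite{Baeva23,Veselkova25} and cat resource states~\cite{Goncharov26}. All these gates are conditional. With the cubic resource, the distance between the copies depends on the outcome, so a prescribed distance requires a narrow acceptance window. If the input is unknown, a failed run cannot be repeated.

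Particular cat states can be prepared deterministically, or nearly so, by photon counting with feed-forward~\cite{Winnel24,Budinger26}, by dispersive coupling~\cite{Notarnicola26}, or by engineered dissipation~\cite{Houhou26}. Superpositions of displacements can be applied to an oscillator with a qubit ancilla~\cite{Fluhmann18}, and other non-Gaussian gates can be compiled from many cubic gates~\cite{Budinger22}. These methods use resources other than a single cubic phase state.

General restrictions on Gaussian state conversion follow from Wigner negativity~\cite{Albarelli18,Takagi18}, the stellar rank~\cite{Hahn24} and phase-space majorization~\cite{Upadhyaya26}. To our knowledge, the cubicity needed for a cat state of given size and fidelity has not been determined. Negativity cannot determine it, since the negativity of a cat state stays bounded as its size grows.

In this work, we make the cubic phase gate deterministic for an arbitrary input and a prescribed displacement, using only Gaussian operations. We prove the error bounds~\eqref{main} and~\eqref{vac}. Their leading term is the shearing error already present in the conditional gate. We then prove the lower bounds~\eqref{lowerA} and~\eqref{lowerB} for all adaptive Gaussian schemes. It follows that, at a fixed acceptance probability, a cubicity of order $p^2/\sqrt\eps$ is necessary and sufficient to prepare a cat state with displacement $p$ and infidelity $\eps$. The original gate is limited by~\eqref{fixed}, whatever its cubicity.

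Some ingredients come from earlier work. Adaptive homodyne detection is due to Wiseman~\cite{Wiseman95}. Outcome-dependent Gaussian operations are used for the cubic gate in~\cite{Miyata16} and for cat breeding in~\cite{Takase24}. Recording the random phase of a superposition, instead of postselecting it, follows Weigand and Terhal~\cite{Weigand18}. The new elements are the gradual correction of the $C_Z$ gain, which fixes the displacement while revealing almost nothing about the input, and the lower bounds.

\section{Cat-like states from CV gate with adaptive coupling}
\label{sec:gate}

The target and ancillary oscillators have quadratures $\hat q_i,\hat p_i$, where $i=1,2$ and $[\hat q_i,\hat p_i]=i$. The target wave function $\psi(x)$ is arbitrary, with finite $\la x^4\ra$. It may take values in the state space of another system, so entangled and mixed inputs are included. Following~\cite{MS}, we call
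\begin{equation}
\label{cat}
\psi_{cat}(x)\propto\cos(px+\theta)\,\psi(x)
\end{equation}
a perfect cat state. As in~\cite{MS}, the phase $\theta$ is a known function of the outcomes. The displacement $p>0$ is fixed in advance. We denote by $\eps$ the infidelity $1-|\la\psi_{cat}|\psi^{(out)}\ra|^2$ averaged over accepted runs.

The finitely squeezed cubic phase state has a wave function proportional to $\exp(-x_2^2/4s^2+i\gamma x_2^3)$ with $\gamma>0$. Squeezing brings it to the form
\begin{equation}
\label{resource}
\psi_2(z)=(2\pi)^{-1/4}e^{-z^2/4+i\kappa z^3/3},\qquad \kappa=3\gamma s^3 .
\end{equation}
The ancilla coordinate is then distributed as a standard normal variable $Z$. Shifting the contour of the Fourier integral by $-i/4\kappa$ gives the momentum wave function
\begin{equation}
\label{airy}
\varphi(u)=\frac{(2\pi)^{1/4}}{\kappa^{1/3}}\exp\Big(\frac{1}{96\kappa^2}-\frac{u}{4\kappa}\Big)\,
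{\rm Ai}\Big[\kappa^{-1/3}\Big(\frac1{16\kappa}-u\Big)\Big].
\end{equation}

Fix a threshold $t>0$ and introduce
\begin{equation}
\label{PJI}
P_t=\Pr(|Z|>t),\qquad J_t=\E\big[Z^{-6}\,\big|\,|Z|>t\big],\qquad I_t=\big(\E\big[|Z|\,\big|\,|Z|>t\big]\big)^{-6},
\end{equation}
as well as
$$
U=\kappa t^2,\qquad z(v)=\sqrt{\max(v,U/8)/\kappa},\qquad h(v)=\frac{p}{z(v)},\qquad \Theta(v)=\frac23\kappa z(v)^3-\frac\pi4 .
$$
In Secs.~\ref{sec:gate}--\ref{sec:fid}, $\kappa$ exceeds a value that depends only on $t$. The constants $C$, and those implied by $O(\cdot)$, also depend only on $t$. The terms $o(1)$ vanish as $\kappa\to\infty$ at fixed $t$, uniformly in all other parameters. Note that $h\le Cp$ and that $h$ has a Lipschitz constant $\ell\le Cp/\kappa$.

The gate uses $N$ weak measurements of the ancilla momentum. Each consists of a non-demolition coupling to a vacuum meter and homodyne detection of the meter. The outcome $m_j$ corresponds to the operator $M_j(m_j-\hat p_2)$, where $M_j(v)=(2\pi\sigma_j^2)^{-1/4}e^{-v^2/4\sigma_j^2}$. The resolutions $\sigma_j$ and a constant $c$, which enters only the reported phase, satisfy
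\begin{equation}
\label{params}
\sigma_j=\sigma_1r^{1-j},\qquad r\ge2,\qquad \sigma_1\le\frac{U}{4\sqrt{\ln\kappa}},\qquad 0\le c\le\frac{\kappa}{p^2}.
\end{equation}
The gate operates as follows.
\begin{enumerate}
\item Perform the first weak measurement. If $m_1<U$, discard the ancilla and start again with a new one.
\item Put $G_1=0$. For $j=1,\dots,N$, set $G_{j+1}=h(m_j)$ and apply $\exp[i(G_{j+1}-G_j)\hat q_1\hat q_2]$. If $j<N$, follow this by the next weak measurement.
\item Measure $\hat p_2$ projectively, with the outcome $y$, and report $\theta=-\Theta(y)-cp^2/[4\kappa z(y)^3]$.
\end{enumerate}
The target takes no part in the first step, and every later outcome is accepted. The gate is thus always executed. It consumes on average $1/P$ resource states, where $P$ is the acceptance probability of the first step.

Let $\omega=(m_1,\dots,m_N,y)$ be the record, $g=G_{N+1}$ the total gain, and $\Delta_j=g-G_j$. An accumulated gain $G$ shifts the ancilla momentum by $Gx$. Hence the gate multiplies $\psi(x)$ by the exact factor
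\begin{equation}
\label{exact}
A_\omega(x)=\varphi(y-gx)\prod_{j=1}^NM_j(m_j-y+\Delta_jx).
\end{equation}

To separate the fringes of this factor from its envelope, we use the expansion~\cite{DLMF}
$$
{\rm Ai}(-v)=\pi^{-1/2}v^{-1/4}\big[\cos(\tfrac23v^{3/2}-\tfrac\pi4)+O(v^{-3/2})\big],\qquad v\to+\infty .
$$
For $u\ge U/4$ it gives
\begin{equation}
\label{wkb}
\varphi(u)=\sqrt{2\rho(u)}\Big[\cos\Theta(u)+O\Big(\frac{1+z(u)}{\kappa}\Big)\Big],\qquad
\rho(u)=\frac{e^{-u/2\kappa}}{\sqrt{2\pi\kappa u}},
\end{equation}
where $\rho$ is the probability density of $\kappa Z^2$. Let $\chi$ be a fixed smooth function that increases from $0$ to $1$ on $[1/4,1/2]$ and is constant elsewhere. The function $R(u)=\chi(u/U)\sqrt{\rho(u)}$ satisfies $\int R^2du\le1$ and $\int R'^2du\le C/\kappa^2$. We define the envelope by
\begin{equation}
\label{envelope}
H_\omega(x)=R(y-gx)\prod_{j=1}^NM_j(m_j-y+\Delta_jx).
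\end{equation}

\section{Evolution of the quadrature amplitudes}
\label{sec:track}

The phase-space picture of~\cite{Sokolov20,MS} motivates the scheme. The resource state lies near the parabola $p_2=\kappa q_2^2$. The outcome $y$ selects the two coordinates $\pm z(y)$, and the target momentum changes by $\pm gz(y)$. One would like to choose $g=h(y)$, but $y$ is known only after the interaction. A sharp measurement before the interaction does not help, since the difference of the two outcomes would reveal $x$. In our scheme the gain still to be applied at the $j$th measurement is only $\Delta_j\sim p\sigma_{j-1}/\kappa$. This measurement therefore sees $x$ with a signal-to-noise ratio of order $p|x|r/\kappa$, however fine its resolution is.

We now make this precise. For a fixed $x$, introduce the variables $u,\xi_1,\dots,\xi_N$ by
\begin{equation}
\label{change}
y=u+gx,\qquad m_j=u+G_jx+\sigma_j\xi_j .
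\end{equation}
Here $u$ is the initial ancilla momentum. The change from $y$ to $u$ at fixed $m_1,\dots,m_N$ is a translation. The subsequent change from $m_j$ to $\xi_j$ is triangular, because $G_j$ depends only on $m_{j-1}$. Consequently, $d\omega\prod_jM_j^2$ equals $du$ times the distribution of $N$ independent standard normal variables $\xi_j$. We write $\|\cdot\|_k$ for the $L^k$ norm over these variables at fixed $u$ and $x$. For the norm over accepted records we write
$$
\|f\|_{acc}^2=\int_{m_1\ge U}d\omega\,|f_\omega|^2 .
$$
In upper bounds the restriction $m_1\ge U$ may be dropped. In particular, $\|A(x)\|_{acc}\le1$ and $\|H(x)\|_{acc}\le1$.

Consider the coordinates for which
\begin{equation}
\label{range}
p|x|\le\sigma_1,\qquad \ell|x|\le\frac1{2r}.
\end{equation}
The map $m\mapsto u+h(m)x$ is then a contraction. Let $m_*$ be its fixed point and $G_*=h(m_*)$. Neither depends on the $\xi_j$. By~\eqref{change},
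$$
m_j-m_*=(G_j-G_*)x+\sigma_j\xi_j,\qquad y-m_*=(g-G_*)x .
$$
For $j=1$ this gives $\|m_1-m_*\|_4\le C\sigma_1$. For $j\ge2$ it gives
$$
\frac{\|m_j-m_*\|_4}{\sigma_j}\le\frac12\,\frac{\|m_{j-1}-m_*\|_4}{\sigma_{j-1}}+3^{1/4}.
$$
By induction, $\|m_j-m_*\|_4\le C\sigma_j$ for all $j$. Hence, uniformly in $u$,
\begin{equation}
\label{tracking}
\|G_{j+1}-G_*\|_4\le\frac{Cp\sigma_j}{\kappa}\quad(1\le j\le N),\qquad \|y-m_N\|_4\le C\sigma_N .
\end{equation}

The information leaked about the target is contained in the dependence of the envelope on $x$. At a fixed record,
\begin{equation}
\label{deriv}
\partial_xH=-gR'(u)\prod_jM_j-\frac H2\sum_j\frac{\Delta_j\xi_j}{\sigma_j}.
\end{equation}
The first term has norm at most $Cp/\kappa$. We split the sum as
$$
\sum_j\frac{\Delta_j\xi_j}{\sigma_j}=(g-G_*)\sum_j\frac{\xi_j}{\sigma_j}-\sum_j(G_j-G_*)\frac{\xi_j}{\sigma_j}.
$$
Since $r\ge2$, we have $\|\sum_j\xi_j/\sigma_j\|_4\le C/\sigma_N$. By~\eqref{tracking} and H{\"o}lder's inequality, the first part has $L^2$ norm at most $Cp/\kappa$. The terms of the second part are orthogonal, because $G_j$ depends only on $\xi_1,\dots,\xi_{j-1}$. Its squared norm is therefore at most $Cp^2(\sigma_1^{-2}+Nr^2/\kappa^2)$. Integrating~\eqref{deriv} from $0$ to $x$, we obtain in the range~\eqref{range}
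\begin{equation}
\label{leak}
\|H(x)-H(0)\|_{acc}\le Cp|x|\Big(\frac1{\sigma_1}+\frac{r\sqrt N}{\kappa}\Big).
\end{equation}

\section{Fidelity of the output Schr{\"o}dinger cat states}
\label{sec:fid}

The probability density of a record, multiplied by its infidelity, is the squared distance from $A_\omega\psi$ to the line spanned by~\eqref{cat}. Therefore, for any numbers $K_\omega$,
\begin{equation}
\label{distance}
P\eps\le\int dx\,|\psi(x)|^2\,\big\|A(x)-\sqrt2K\cos(px+\theta)\big\|_{acc}^2 .
\end{equation}
We estimate the right-hand side by replacing $\varphi$ with $\sqrt2R\cos\Theta$, then $\cos\Theta$ with $\cos(px+\theta)$, and finally the envelope with a constant.

Let $W(u)=\Pr(u+\sigma_1\xi_1\ge U)$. For $u\le U/2$, condition~\eqref{params} gives $W(u)\le e^{-U^2/8\sigma_1^2}\le\kappa^{-2}$. For $u\ge U/2$ we use~\eqref{wkb}. Thus, for every $x$,
\begin{equation}
\label{step1}
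\big\|A(x)-\sqrt2H(x)\cos\Theta(u)\big\|^2_{acc}=\int du\,W\,\big|\varphi-\sqrt2R\cos\Theta\big|^2\le\frac{C}{\kappa^2}.
\end{equation}
In the variable $z=\sqrt{u/\kappa}$, the weight $WR^2du$ converges in $L^1$ to $\sqrt{2/\pi}\,e^{-z^2/2}dz$ restricted to $z>t$, because $\sigma_1/\kappa\to0$. By~\eqref{step1} and the Riemann--Lebesgue lemma,
\begin{equation}
\label{prob}
P=\int du\,W\varphi^2=P_t+o(1),\qquad \|H(x)\|_{acc}^2=P_t+o(1).
\end{equation}

Next, put $b=p^2(x^2-c)/4\kappa$. We show that in the range~\eqref{range}
\begin{equation}
\label{step2}
\big\|\sqrt2H(x)\big[\cos\Theta(u)-\cos(px+\theta)\big]\big\|_{acc}\le
\big[\sqrt{P_tJ_t}+o(1)\big]|b|+\frac{Cp|x|(1+\sigma_N)}{\kappa}.
\end{equation}
The left-hand side never exceeds $2\sqrt2$. So~\eqref{step2} holds when $|b|\sqrt{P_tJ_t}\ge3$, even outside the range~\eqref{range}. In the remaining case $p^2x^2\le C\kappa$. On the support of $H$ we then have $u\ge U/4$ and $|y-u|\le Cp|x|\le U/8$. Between $u$ and $y$, the derivatives are $\Theta'=z$, $\Theta''=1/(2\kappa z)$ and $\Theta'''=O(\kappa^{-2})$. Taylor's formula about $y$ gives
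$$
\Theta(u)+px+\theta=\big[p-gz(y)\big]x+\frac{g^2x^2}{4\kappa z(y)}-\frac{cp^2}{4\kappa z(y)^3}+O\Big(\frac{p^3|x|^3}{\kappa^2}\Big).
$$
Here $g=p/z(m_N)$. The function $z$ is bounded below, and it and its negative powers have Lipschitz constants $O(1/\kappa)$. Using $p^2x^2\le C\kappa$ and $cp^2\le\kappa$, we find
$$
\Theta(u)+px+\theta=\beta+O\Big(\frac{p|x|(1+|y-m_N|)}{\kappa}\Big),\qquad \beta=\frac{b}{z(u)^3}.
$$
By~\eqref{tracking}, the remainder contributes the last term of~\eqref{step2}. For the main term we use $|\cos\Theta-\cos(\Theta-\beta)|\le|\beta\sin(\Theta-\beta/2)|$. Its squared norm is at most
$$
b^2\int du\,\frac{WR^2}{z^6}\big[1-\cos(2\Theta-\beta)\big].
$$
Replacing $WR^2du$ by its limit changes the integral by $o(1)$. The non-oscillating part then equals $P_tJ_t$. One integration by parts in $z$ shows that the oscillating part is $O(1/\kappa)$, uniformly for bounded $b$. This proves~\eqref{step2}.

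For an arbitrary input we choose
\begin{equation}
\label{choice}
r=\kappa^{1/(N+1)},\qquad \sigma_1=\frac{U}{4r\sqrt N},\qquad 1\le N\le\log_2\kappa-1 .
\end{equation}
Then $r\ge2$ and $Nr^2\ge2N\ln r\ge\ln\kappa$, so~\eqref{params} holds. Also $\sigma_N\le Cr$. Adding~\eqref{leak}, \eqref{step1} and~\eqref{step2} by the triangle inequality, we obtain
$$
\big\|A(x)-\sqrt2H(0)\cos(px+\theta)\big\|_{acc}\le\big[\sqrt{P_tJ_t}+o(1)\big]|b|+\frac{C(1+r\sqrt Np|x|)}{\kappa}.
$$
Outside the range~\eqref{range}, the quantity $r\sqrt Np|x|/\kappa$ is bounded below by a positive constant, while the left-hand side is at most $1+\sqrt2$. After enlarging $C$, the inequality therefore holds for all $x$. Inserting it in~\eqref{distance} with $K=H(0)$ gives our first result. \emph{For every input state and every $p$, the gate with the parameters~\eqref{choice} accepts a resource state with probability $P_t+o(1)$, and}
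\begin{equation}
\label{main}
\sqrt\eps\le\big[1+o(1)\big]\frac{p^2}{4\kappa}\sqrt{J_t\,\big\la(x^2-c)^2\big\ra}
+\frac C\kappa\Big(1+p\,\kappa^{1/(N+1)}\sqrt{N\la x^2\ra}\Big).
\end{equation}
The choice $c=0$ requires no knowledge of the input.

The first term is the shearing deformation identified in~\cite{MS}. For $c=0$, its square is the average of $p^4\la x^4\ra/(16\kappa^2z^6)$ over the accepted values of $z$. In the units of~\cite{MS}, where $z=p/s$ and $p^2=y_m/3\gamma$, this expression reads $\la x^4\ra/(48\gamma y_m)$. The best points of~\cite{MS} for the Fock inputs $n=0,1,2$ have $\gamma y_m=7.5,\,4.5,\,4.5$ and $\la x^4\ra=3/4,\,15/4,\,39/4$. The expression gives $0.002$, $0.017$ and $0.045$, in agreement with the fidelities $0.998$, $0.983$ and $0.955$ reported there.

The second term bounds the cost of deterministic operation. Consider a given input and $p\ge1$. For $N=1$, the scheme prepares a cat-like ancilla and couples it once to the target, and the bound is $\eps=O(p^2/\kappa)$. For $N=2$, the second term is negligible compared with the first whenever $\kappa\ll p^3$. This includes large cat states at a fixed infidelity, for which $\kappa\propto p^2$. For $N=\lfloor\log_2\kappa\rfloor-1$ we have $r<4$, and
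\begin{equation}
\label{log}
\eps\le C\,\frac{p^4\la x^4\ra+p^2\la x^2\ra\ln\kappa+1}{\kappa^2}.
\end{equation}

The phase can also be prescribed. A shift of the output coordinate by some $x_0$ with $|x_0|\le\pi/2p$ brings $\theta$ to any desired value modulo $\pi$. It changes $\psi$ by at most $|x_0|\la\hat p_1^2\ra^{1/2}$ in norm. By~\eqref{prob}, this adds at most $[1+o(1)]\pi\la\hat p_1^2\ra^{1/2}/(\sqrt2p)$ to~\eqref{main}. For large $p$, the output averaged over all records is then close to one fixed cat state.

For the vacuum input $\psi_0(x)=\pi^{-1/4}e^{-x^2/2}$, the effect of the leak can be corrected. Let $1\le p\le\sqrt\kappa$, and take $N=3$, $r=\kappa^{1/3}$, $\sigma_1=\kappa^{2/3}$ and $c=1/2$, so that $\sigma_N=1$. The range~\eqref{range} contains all $x$ with $p|x|\le\kappa^{2/3}/C$, and hence~\eqref{step2} holds for every $x$. The product of the $M_j$ in~\eqref{envelope} is proportional to $\exp(\zeta x-\tau x^2)$, where
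$$
\zeta=\sum_j\frac{\Delta_j(y-m_j)}{2\sigma_j^2},\qquad \tau=\sum_j\frac{\Delta_j^2}{4\sigma_j^2}
$$
are known from the record. The operator $a_\zeta=(x-\zeta+\partial_x)/\sqrt2$ annihilates $\psi_0(x-\zeta)$, and $a_\zeta^\dagger a_\zeta\ge1$ on the orthogonal complement of this state. So the distance from $H_\omega\psi_0$ to a suitable multiple of $\psi_0(x-\zeta)$ is at most the norm of
$$
a_\zeta(H\psi_0)=-\frac{\psi_0}{\sqrt2}\Big[gR'(u)\prod_jM_j+2\tau xH\Big].
$$
The first term in brackets again has $\|\cdot\|_{acc}\le Cp/\kappa$. In the range~\eqref{range}, the estimates~\eqref{tracking} give
$$
\|\tau H\|_{acc}\le Cp^2(\sigma_1^{-2}+r^2/\kappa^2)\le Cp^2\kappa^{-4/3}.
$$
Outside this range $\tau\le Cp^2$ and $|x|\ge\kappa^{1/6}/C$, where the weight of $x\psi_0$ is smaller than any power of $1/\kappa$. The root of the squared distance, integrated over accepted records, is thus at most $Cp/\kappa+o(1)\,p^2/\kappa$. We use this estimate in place of~\eqref{leak}, shift the output coordinate by $-\zeta$, and report the phase $\theta+p\zeta$. \emph{For the vacuum input and $1\le p\le\sqrt\kappa$, three weak measurements therefore give}
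\begin{equation}
\label{vac}
\sqrt\eps\le\big[1+o(1)\big]\sqrt{\frac{J_t}{32}}\;\frac{p^2}{\kappa}+\frac{Cp}{\kappa}.
\end{equation}

\section{Fidelity limit for Gaussian schemes with cubic phase resource state}

Consider now any scheme that starts from one copy of~\eqref{resource} and performs finitely many steps in each run. A step appends Gaussian ancillas, applies a Gaussian unitary, makes a homodyne measurement, or discards modes. It may depend on earlier outcomes and on random numbers. With probability $P>0$, the scheme declares success and returns one mode together with a phase $\theta$. Let $\eps$ be the mean infidelity of successful runs with the state~\eqref{cat} for $\psi=\psi_0$. Any gate built from these elements, applied to the vacuum, is such a scheme. In this section the constants are absolute unless marked by a subscript.

We may purify the ancillas and measure the discarded modes, since this changes neither $P$ nor $\eps$. Each record $\omega$ then defines a linear operator $T$ from the resource mode to the output mode. It maps Schwartz functions to Schwartz functions, and the normalized output is $\Psi\propto T\psi_2$.

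Gaussian operators of this kind~\cite{Giedke02} obey linear relations $TX=YT$, where $X$ and $Y$ are complex affine combinations of the input and output quadratures. While $n$ modes are present and $T\ne0$, the pairs $(X,Y)$ form a space of dimension at least $n+2$. Indeed, the dimension is $3$ initially. A new ancilla adds its annihilation operator, and a unitary preserves the dimension. When $\hat q_k$ is measured, we keep the relations that do not contain $\hat p_k$ and substitute the outcome $m$ for $\hat q_k$. The restriction removes at most one dimension. The substitution removes none, since $(\hat q_k-m)T=0$ would imply $T=0$.

At the end $n=1$. Either a nonzero affine operator annihilates $\Psi$, or every $X$ occurs in a relation. In the latter case there are affine operators $Q$ and $\Pi$ such that
$$
T\hat q_2=QT,\qquad T(\hat p_2-i\hat q_2/2)=\Pi T .
$$
The state~\eqref{resource} is annihilated by $\hat p_2-i\hat q_2/2-\kappa\hat q_2^2$. It follows that
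\begin{equation}
\label{null}
(\kappa Q^2-\Pi)\Psi=0,\qquad [Q,\Pi]=i .
\end{equation}

We first find how close a solution of~\eqref{null} can be to a cat state. Put $a=(\hat p_1-i\hat q_1)/\sqrt2$ and $\alpha=p/\sqrt2$. For $s=\pm$, let $|s,n\ra=e^{isp\hat q_1}|n\ra$, where $|n\ra$ are the number states of $a$. Then $a|s,0\ra=s\alpha|s,0\ra$. For $n\le2$, the Gram matrix of these six vectors differs from the identity by $O(\alpha^{-2})$. Suppose that $\Psi$ has infidelity $\delta\le\delta_0$ and that $p\ge p_0$, where $\delta_0$ is a small constant and $p_0$ a large one. With $\eta=\sqrt\delta+1/\alpha$, we have
$$
\Psi=\sum_sc_s|s,0\ra+\Psi_\perp,\qquad \|\Psi_\perp\|=\sqrt\delta,\qquad |c_+|^2=|c_-|^2=\tfrac12+O(\eta).
$$
Let $L$ be a polynomial of degree at most two in $a,a^\dagger$ with $L\Psi=0$. Define
$$
L_s=e^{-isp\hat q_1}Le^{isp\hat q_1},\qquad l_{s,n}=\la n|L_s|0\ra,\qquad l=\max_{s,n}|l_{s,n}| .
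$$
The equation $L\Psi=0$ reads $\sum_{s,n}c_sl_{s,n}|s,n\ra=-L\Psi_\perp$. Projecting it on the six vectors and inverting the Gram matrix gives
\begin{equation}
\label{gram}
l\le C\sqrt\delta\,\max_{s,\,n\le2}\big\|L_s^\dagger|n\ra\big\| .
\end{equation}
If $L$ is affine, $l$ bounds all coefficients of $L_s$ up to a constant. Then~\eqref{gram} forces $L=0$. Thus an output with $\delta\le\delta_0$ must satisfy~\eqref{null}.

Write $Q=Q_0+\lambda B$, where $Q_0$ is a number, $\lambda>0$, $B=\mu a+\nu a^\dagger$ and $|\mu|^2+|\nu|^2=1$. The operator $B'=-\nu^*a+\mu^*a^\dagger$ satisfies $[B,B']=1$. We take
\begin{equation}
\label{L}
L=\frac{\kappa Q^2-\Pi}{\kappa\lambda^2}=B^2-d_1B-d_2B'-d_0,\qquad |d_2|=\frac1{\kappa\lambda^3},
\end{equation}
where the value of $|d_2|$ follows from $[Q,\Pi]=i$. With $w=\mu+\nu$ and $w'=\mu^*-\nu^*$,
$$
L_s=B^2+k_sB-d_2B'+e_s,\qquad k_s=2s\alpha w-d_1,\qquad e_s=\alpha^2w^2-s\alpha(d_1w+d_2w')-d_0,
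$$
and therefore
$$
l_{s,0}=e_s+\mu\nu,\qquad l_{s,1}=k_s\nu-d_2\mu^*,\qquad l_{s,2}=\sqrt2\,\nu^2 .
$$
Sums and differences over $s$ yield
$$
\alpha|d_1w+d_2w'|\le l,\qquad |d_1\nu+d_2\mu^*|\le l,\qquad 2\alpha|w\nu|\le l .
$$
Since $w\mu^*-w'\nu=1$, the first two inequalities give $|d_1|+|d_2|\le Cl$. Also $|e_s|\le l+1$. Hence~\eqref{gram} becomes $l\le C\sqrt\delta\,(1+\alpha|w|+l)$, that is, $l\le C\sqrt\delta\,(1+\alpha|w|)$.

If $\alpha|w|\le1$, then $|\nu|^2\le C\sqrt\delta$ and $|w|\ge|\mu|-|\nu|>1/2$, which is impossible for $\alpha\ge2$. So $\alpha|w|>1$, and the third inequality gives
\begin{equation}
\label{rigid}
|\nu|\le C\sqrt\delta,\qquad |\mu|,\,|w|=1+O(\sqrt\delta),\qquad l,\,|d_1|,\,|d_2|\le C\alpha\sqrt\delta .
\end{equation}

To obtain the exact constant, we project $L\Psi=0$ on $\Phi=\sum_sc_s|s,1\ra$. By~\eqref{rigid}, the cat component of $\Psi$ contributes a term of modulus
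$$
\Big|\sum_s|c_s|^2l_{s,1}\Big|+O(l/\alpha^2)=|d_2|+O(\eta\alpha\sqrt\delta).
$$
The component $\Psi_\perp$ contributes at most $\sqrt\delta\,\|L^\dagger\Phi\|$. Since $L_s^\dagger|1\ra=2\sqrt2\,s\alpha w^*\mu^*|2\ra+O(\alpha\eta)$, we conclude that $|d_2|\le2\sqrt2\,\alpha\sqrt\delta\,(1+C\eta)$. Introduce the complex numbers $z_\pm=Q_0\pm\alpha\lambda w$ and the half-distance $D=|z_+-z_-|/2=\alpha\lambda|w|$. Using~\eqref{L}, we arrive at
\begin{equation}
\label{local}
\delta\ge(1-C\eta)\,\frac{p^4}{32\kappa^2D^6}.
\end{equation}

The numbers $z_\pm$ play the role of the two ancilla coordinates from which the copies originate. It remains to show that no scheme can make them distant with high probability. Let $f$ be a polynomial of degree $k$, and put $S=1+|z_+|+|z_-|$. In the frame displaced to $|s,0\ra$, the operator $Q$ equals $z_s+\lambda B$, where $\lambda\le S/\alpha$. Expanding $f$ about $z_s$ gives
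$$
\la s,0|f(Q)\Psi\ra=c_sf(z_s)+O_f(\eta S^k).
$$
The two vectors $|s,0\ra$ are orthogonal up to $O(\eta)$, so
$$
\tfrac12\sum_s|f(z_s)|^2\le\|f(Q)\Psi\|^2+C_f\,\eta S^{2k}.
$$
On the other hand, $f(Q)T\psi_2=Tf(\hat q_2)\psi_2$, and the operators $T$ form a quantum instrument. Let $dP_\omega$ be the distribution of records, and let $\cal G$ be any set of successful records with $\delta\le\delta_0$. Then $\int_{\cal G}dP_\omega\|f(Q)\Psi\|^2\le\|f(\hat q_2)\psi_2\|^2$, and hence
\begin{equation}
\label{moments}
\frac12\sum_s\int_{\cal G}dP_\omega\,|f(z_s)|^2\le\E|f(Z)|^2+C_f\int_{\cal G}dP_\omega\,\eta S^{2k}.
\end{equation}

Suppose that $\eps\le\delta_0/2$, and let $\cal G$ consist of the successful records with $\delta\le2\eps$. By Markov's inequality, $\Pr({\cal G})\ge P/2$. For $f(z)=z$ and small $\eta$, the terms $|z_s|^2$ on the right of~\eqref{moments} can be absorbed on the left, which gives $\int_{\cal G}dP_\omega D^2\le C$. By H{\"o}lder's inequality,
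$$
\int_{\cal G}dP_\omega D^{-6}\ge\frac{\Pr({\cal G})^4}{\big(\int_{\cal G}dP_\omega D^2\big)^3}\ge\frac{P^4}{C}.
$$
Finally, $P\eps\ge\int_{\cal G}dP_\omega\,\delta$. Together with~\eqref{local}, this proves our second result. \emph{There are absolute constants $c_0,p_0>0$ such that, for $p\ge p_0$ and any $\kappa>0$, every Gaussian scheme obeys}
\begin{equation}
\label{lowerA}
\eps\ge c_0\min\Big\{1,\;\frac{P^3p^4}{\kappa^2}\Big\}.
\end{equation}

The constant can be made explicit for large cat states. Take any sequence of schemes with $p\to\infty$, $p^2/\kappa\to0$ and $P\to P_t$. Pass to a subsequence on which $\eps\kappa^2/p^4$ tends to its lower limit. We may assume that this limit is finite, so $\eps\to0$. Let $\cal G$ now consist of the successful records with $\delta\le\sqrt\eps$. Then $\Pr({\cal G})\to P_t$, and $\eta\to0$ uniformly on $\cal G$.

Inequality~\eqref{moments} with $f=z^k$ shows that every moment of $(z_+,z_-)$ on $\cal G$ is eventually bounded. Along a further subsequence, their distribution converges weakly and with all moments. Let $\Gamma$ be the average of the two marginals of the limit. It is a measure of mass $P_t$ on the complex plane, and
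\begin{equation}
\label{dominate}
\int d\Gamma\,|f|^2\le\E|f(Z)|^2
\end{equation}
for all polynomials $f$.

The norm of $z^k$ is at most $\sqrt{(2k-1)!!}$ for both measures. So the Taylor series of $e^{ivz}$ converges in both $L^2$ spaces, and~\eqref{dominate} extends to finite sums of such exponentials with real $v$. A single exponential gives $\int d\Gamma\,e^{-2v\,{\rm Im}z}\le1$ for all real $v$, so $\Gamma$ is supported on the real axis. Sums of exponentials are dense in $L^2$ of any finite measure on that axis, in particular of the sum of $\Gamma$ and the normal distribution. Hence~\eqref{dominate} holds for indicator functions, and $\Gamma$ is dominated by the normal distribution.

Among such measures of mass $P_t$, the integral of $|z|$ is largest for the normal distribution restricted to $|z|>t$. Since $D\le(|z_+|+|z_-|)/2$, we have
$$
\limsup\int_{\cal G}dP_\omega D\le P_tI_t^{-1/6}.
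$$
H{\"o}lder's inequality gives $\int_{\cal G}dP_\omega D^{-6}\ge\Pr({\cal G})^7/(\int_{\cal G}dP_\omega D)^6$. We combine this with~\eqref{local}. \emph{For $p\to\infty$, $p^2/\kappa\to0$ and $P\to P_t$, every sequence of Gaussian schemes satisfies the first of the inequalities}
\begin{equation}
\label{lowerB}
\liminf\frac{\eps\kappa^2}{p^4}\ge\frac{I_t}{32},\qquad\qquad \limsup\frac{\eps\kappa^2}{p^4}\le\frac{J_t}{32},
\end{equation}
\emph{and by~\eqref{vac} the gate with three weak measurements satisfies the second.}

For example, at $P_t=1/2$ the Gaussian integrals~\eqref{PJI} are $I_t\approx0.237$ and $J_t\approx1.60$. In this limit the least sufficient cubicity lies between $0.086$ and $0.224$ times $p^2/\sqrt\eps$. As $t\to\infty$, both $I_t$ and $J_t$ are asymptotic to $t^{-6}$, so the ratio of the two bounds tends to one.

Finally, we apply the same estimates to the gate of~\cite{Sokolov20,MS,Baeva22}. We allow any fixed gain $g>0$, any $\kappa\ge1$ and any set of accepted outcomes. Here $\Psi\propto\psi_0(x)\varphi(y-gx)$ and $Q=\sqrt2a/g$. Thus $w=1$, $\nu=0$, $d_0=g^2y/2\kappa$ and $|d_2|=g^3/(2\sqrt2\kappa)$. Put $y_0=\kappa p^2/g^2$. If an outcome has $\delta\le\delta_0$, then $|\alpha^2-d_0|\le l$ and~\eqref{rigid} give
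$$
|y/y_0-1|\le C\sqrt\delta/p,\qquad g/y_0\le C\sqrt\delta/p,\qquad y_0^3\ge\kappa p^4/(C\delta).
$$
Such an output has at least half of its weight in $|x|\le2$, where $y-gx\ge y_0/2\ge1$. From~\eqref{airy} and $|{\rm Ai}(-v)|\le Cv^{-1/4}$, we have $\varphi(u)^2\le C/u$ for $u\ge1$. The probability density of this outcome is therefore at most $C/y_0$. The outcomes with $\delta\le2\eps$ lie in an interval of length $Cy_0\sqrt\eps/p$ and carry probability at least $P/2$. \emph{Hence, for $p\ge p_0$ and $\eps\le\delta_0/2$, the gate with fixed gain succeeds on the vacuum input with probability}
\begin{equation}
\label{fixed}
P\le C\sqrt\eps/p .
\end{equation}

\section*{Conclusion}

Weak measurements of the ancilla and feed-forward of the $C_Z$ gain make the cubic phase cat gate deterministic. For a prescribed displacement, the gate with fixed gain succeeds with probability $O(\sqrt\eps/p)$. The adaptive gate never loses the input, and it accepts each resource state with a probability that does not decrease with the cat size or the required fidelity. For large cat states at a fixed infidelity, two weak measurements suffice to leave only the shearing error of the conditional gate.

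Among Gaussian schemes that process one cubic phase state at a time with a fixed acceptance probability, the order $p^4/\kappa^2$ of this error cannot be improved. It is attained for the vacuum input, and for arbitrary inputs with bounded $\la x^4\ra$ when $p^2\ge\ln\kappa$.

The analysis assumes lossless Gaussian operations, and we have not evaluated the constants of the subleading terms. We have not determined whether the logarithm in~\eqref{log} is necessary for unknown inputs, or where the optimal constant lies between $I_t$ and $J_t$. Joint processing of several resource states is not covered by the lower bounds and may reduce the shearing error further.

\begin{thebibliography}{99}

\bibitem{Lloyd99} S.~Lloyd and S.~L.~Braunstein, Phys. Rev. Lett. {\bf 82}, 1784 (1999).

\bibitem{GKP} D.~Gottesman, A.~Kitaev, and J.~Preskill, Phys. Rev. A {\bf 64}, 012310 (2001).

\bibitem{Sokolov20} I.~V.~Sokolov, Phys. Lett. A {\bf 384}, 126762 (2020).

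\bibitem{MS} N.~I.~Masalaeva and I.~V.~Sokolov, arXiv:2102.12210.

\bibitem{Baeva22} A.~V.~Baeva and I.~V.~Sokolov, arXiv:2210.07705.

\bibitem{Baeva25} A.~V.~Baeva, A.~S.~Losev, and I.~V.~Sokolov, arXiv:2504.18372.

\bibitem{Baeva23} A.~V.~Baeva, N.~G.~Veselkova, N.~I.~Masalaeva, and I.~V.~Sokolov, arXiv:2307.06349.

\bibitem{Veselkova25} N.~G.~Veselkova, R.~Goncharov, and A.~D.~Kiselev, arXiv:2501.09318.

\bibitem{Goncharov26} R.~Goncharov, N.~G.~Veselkova, and A.~D.~Kiselev, arXiv:2606.02201.

\bibitem{Winnel24} M.~S.~Winnel, J.~J.~Guanzon, D.~Singh, and T.~C.~Ralph, Phys. Rev. Lett. {\bf 132}, 230602 (2024).

\bibitem{Budinger26} N.~Budinger, U.~L.~Andersen, and P.~van Loock, arXiv:2609.34803.

\bibitem{Notarnicola26} M.~N.~Notarnicola, M.~Jarzyna, and R.~Filip, arXiv:2603.22068.

\bibitem{Houhou26} O.~Houhou and H.~Adnane, arXiv:2611.19927.

\bibitem{Fluhmann18} C.~Fl{\"u}hmann, V.~Negnevitsky, M.~Marinelli, and J.~P.~Home, Phys. Rev. X {\bf 8}, 021001 (2018).

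\bibitem{Budinger22} N.~Budinger, A.~Furusawa, and P.~van Loock, arXiv:2211.09060.

\bibitem{Albarelli18} F.~Albarelli, M.~G.~Genoni, M.~G.~A.~Paris, and A.~Ferraro, Phys. Rev. A {\bf 98}, 052350 (2018).

\bibitem{Takagi18} R.~Takagi and Q.~Zhuang, Phys. Rev. A {\bf 97}, 062337 (2018).

\bibitem{Hahn24} O.~Hahn, M.~Garnier, G.~Ferrini, A.~Ferraro, and U.~Chabaud, arXiv:2410.23721.

\bibitem{Upadhyaya26} T.~Upadhyaya, O.~Hahn, U.~Chabaud, and N.~Koukoulekidis, arXiv:2610.37755.

\bibitem{Wiseman95} H.~M.~Wiseman, Phys. Rev. Lett. {\bf 75}, 4587 (1995).

\bibitem{Miyata16} K.~Miyata, H.~Ogawa, P.~Marek, R.~Filip, H.~Yonezawa, J.~Yoshikawa, and A.~Furusawa, Phys. Rev. A {\bf 93}, 022301 (2016).

\bibitem{Takase24} K.~Takase {\it et al.}, Phys. Rev. A {\bf 110}, 012436 (2024).

\bibitem{Weigand18} D.~J.~Weigand and B.~M.~Terhal, Phys. Rev. A {\bf 97}, 022341 (2018).

\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Eq.~(9.7.9).

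\bibitem{Giedke02} G.~Giedke and J.~I.~Cirac, Phys. Rev. A {\bf 66}, 032316 (2002).

\end{thebibliography}

\end{document}
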